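\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,float}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OL}{\mathcal{O}_{\Lambda}}
\newcommand{\Ef}{E_{\rm f}}
\newcommand{\Tun}{T_{\rm un}}
\newcommand{\Tco}{T_{\rm co}}
\newcommand{\Fun}{F_{\rm un}}
\newcommand{\gin}{g_{\rm in}}
\newcommand{\gout}{g_{\rm out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
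\newcommand{\bX}{\mathbf{X}}\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bchi}{\boldsymbol{\chi}}\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bPi}{\boldsymbol{\Pi}}\newcommand{\bth}{\boldsymbol{\vartheta}}

\begin{document}

\title{Spatially Coupled Sparse Superposition Codes:\\ Threshold Saturation without Regularity Assumptions\\ and a Polynomial Gap to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatially coupled sparse superposition codes approach the capacity of memoryless channels under message-passing decoding. The existing proofs need regularity conditions on the channel, and their error bounds require a block length at least exponential in the inverse gap to capacity. We remove both limitations. First, we strengthen the threshold saturation theorem of Barbier, Dia and Macris. It holds for every channel with finite mutual information and for arbitrary coupling weights, and the exact error floor is reached at a finite coupling window determined by the channel, the rate and the free energy gap. Second, we introduce a variant of generalized approximate message-passing (GAMP) whose Onsager term is measured on a few pilot sections. We prove that it performs as well as state evolution predicts once the block length is polynomial in the number of iterations. Third, we show that a section size polynomial in the inverse gap suffices. Consequently, on the Gaussian channel and on every channel with finite input alphabet, these codes with an outer Reed--Solomon code operate at length $M$ within $M^{-1/\mu}$ of capacity, for a constant $\mu$, with block error probability at most $e^{-\sqrt M}$ and polynomial decoding complexity.
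\end{abstract}

\tableofcontents

\section{Introduction}
\IEEEPARstart{A}{codeword} of a sparse superposition (SS) code is a sum of columns of a Gaussian matrix, one from each of $L$ sections of size $B$. Joseph and Barron showed that such codes achieve the capacity of the additive white Gaussian noise (AWGN) channel, first with optimal decoding \cite{JB12} and then with an efficient decoder and power allocation \cite{JB14}. Soft-decision \cite{BC12} and approximate message-passing (AMP) decoders \cite{BK17,RGV17,RV19} followed. For these efficient decoders, the proven gap to capacity decays only logarithmically in the block length; see the monograph \cite{VTB19}. Polar codes, in contrast, have a gap that decays polynomially \cite{HAU14,GX15}.

\emph{Spatial coupling}, which comes from the theory of low-density parity-check codes \cite{FZ99,KRU11}, is an alternative to power allocation. Its effect is \emph{threshold saturation}: iterative decoding of the coupled system succeeds up to the potential threshold of the underlying system. General versions of this statement were proved by Yedla, Jian, Nguyen and Pfister for smooth recursions with uniform coupling \cite{YJNP14}, and by Kudekar, Richardson and Urbanke for bounded monotone recursions with symmetric coupling \cite{KRU15}.

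Barbier, Dia and Macris \cite{BDM} studied coupled SS codes on general memoryless channels, decoded by Rangan's GAMP algorithm \cite{Ran11}. Their main theorem concerns the state evolution (SE) recursion. Let $R$ be the rate, $\Ef$ the error floor and $\Delta\Fun$ the free energy gap. The theorem says that the coupled SE falls below $\Ef+\epsilon$ if the coupling window satisfies
\begin{equation}\label{eq:old}
w>\frac{K(B)}{(\Ef+\epsilon)^{2\beta}R\,\Delta\Fun}.
\end{equation}
It assumes a twice differentiable effective noise with a growth exponent $\beta$, and coupling weights that are Lipschitz and bounded below. When $\Ef=0$, as for the usual binary-input channels, the bound diverges as $\epsilon\to0$. The authors conjectured that a window of order $1/\Delta\Fun$ suffices, with no such divergence. They assumed that SE describes the decoder, and they treated the limit $B\to\infty$ heuristically.

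Rigorous results on the decoder came later. Rush, Hsieh and Venkataramanan \cite{RHV21} proved that coupled SS codes achieve the AWGN capacity. Pascual Cobo, Hsieh and Venkataramanan \cite{CHV23} established SE and saturation for generalized linear models with scalar priors. The closest work is that of Liu, Xu and Hou \cite{LXH24}, who proved that capacity is achieved on memoryless channels satisfying Lipschitz, sub-Gaussian and strong convexity conditions. In \cite{RHV21,LXH24} the error exponent deteriorates faster than exponentially in the number $T$ of iterations. For example, in \cite[Theorem 1]{LXH24} it is divided by $(\log B)^{2T}$ and by a power of $(T-1)!$. A gap $\delta$ to capacity requires $T$ of order at least $1/\delta$ there, so these bounds need a block length at least exponential in $1/\delta$.

This work has three results. Theorem~\ref{th:sat} replaces \eqref{eq:old} by
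\[
\cI(\kappa)<R\,\Delta\Fun ,
\]
where $\kappa$ is the largest coupling weight and $\cI$ is a conditional mutual information of the channel that vanishes as $\kappa\to0$. The conclusion is the exact floor $\Ef$, and no regularity is needed. Theorem~\ref{th:track} bounds the error of a modified GAMP decoder by SE, on every channel, with polynomial dependence on $T$ and on all other parameters. Theorem~\ref{th:cap} and Corollary~\ref{cor:poly} combine this bound and the saturation argument with explicit estimates in $B$, and obtain a block length and decoding complexity polynomial in $1/\delta$. To our knowledge this is the first polynomial gap to capacity for SS codes with any efficient decoder, even on the AWGN channel. We do not claim it for unmodified GAMP.

For saturation we use the one-sided profiles of \cite{YJNP14,BDM} and the area viewpoint of \cite{KRU15}. A comparison of two Riemann sums takes the place of the Taylor expansion in \cite{BDM}. For the decoder we use Gaussian conditioning \cite{Bol14,BM11} with orthogonalized iterates, as in \cite{JB14,BC12,BMN20}, and covering arguments as in Li and Wei \cite{LW22}. Polynomially many AMP iterations have been controlled in particular models where the errors contract \cite{LW22,CSX26}. We need no contraction. The new step is to measure the Onsager term on fresh pilot sections at each iteration, so that errors are not passed from one iteration to the next.

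Section~\ref{sec:code} defines the ensembles and Section~\ref{sec:gamp} the decoder. Section~\ref{sec:se} introduces SE and the potential. Threshold saturation is proved in Section~\ref{sec:sat} and the polynomial gap in Section~\ref{sec:cap}. Section~\ref{sec:end} lists open problems. The appendices treat the output function and the finite-length analysis of the decoder.

\section{Code ensembles}\label{sec:code}
Rates and mutual informations are in nats. Norms are Euclidean or operator norms, $\Phi$ is the standard Gaussian distribution function, and $0\cdot\infty=0$.

\subsection{The underlying ensemble}
A message $\bs\in\RR^{LB}$ consists of $L$ sections, each a standard basis vector of $\RR^B$, with $B\ge2$. The codeword is $\bz=\bF\bs$, where $\bF\in\RR^{M\times LB}$ has independent $\mathcal N(0,1/L)$ entries. We write
\[
R=\frac{L\ln B}{M},\qquad \nu=\frac ML=\frac{\ln B}{R}.
\]
A map $\pi$ sends each codeword component to the input alphabet of a memoryless channel $W$. The effective channel $P_{\rm out}(\cdot|z)=W(\cdot|\pi(z))$ may be any Markov kernel from $\RR$ to a standard Borel space. Throughout, $Z\sim\mathcal N(0,1)$ and $Y\sim P_{\rm out}(\cdot|Z)$. \emph{Our only standing assumption is $I(Z;Y)<\infty$.} If $\pi(Z)$ has a capacity-achieving distribution, then $I(Z;Y)$ is the capacity of $W$.

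\subsection{The spatially coupled ensemble}
Fix integers $w\ge1$ and $\Gamma>4w$. Split the message into $\Gamma$ blocks $\bs_c$ of $\ell=L/\Gamma$ sections, and the codeword into $\Gamma$ blocks $\bz_r$ of length $n=\nu\ell$. Let $(k_j)_{j\in\mathbb Z}$ be \emph{any} probability vector supported on $\{-w,\dots,w\}$, and put
\[
\kappa=\max_j k_j .
\]
The variance matrix $J\in\RR^{\Gamma\times\Gamma}$ has $J_{r,c}=k_{c-r}$ for $w<r\le\Gamma-w$. Each remaining row is a probability vector supported on $|c-r|\le w$. Uniform coupling has $\kappa=1/(2w+1)$. The design functions of \cite{BDM}, which are bounded by a constant $\bar g$, give $\kappa\le\bar g/(2w+1)$.

Let $\bA_1,\dots,\bA_\Gamma\in\RR^{M\times\ell B}$ have independent $\mathcal N(0,1)$ entries. Let $\bD_c$ be the $M\times M$ diagonal matrix equal to $\sqrt{J_{r,c}}$ on row block $r$. Column block $c$ of the coding matrix is $\bD_c\bA_c/\sqrt\ell$, so that
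\[
\bz=\sum_{c}\bD_c\bA_c\bbeta_c,\qquad \bbeta_c=\bs_c/\sqrt\ell,\qquad\|\bbeta_c\|=1 .
\]

Two kinds of sections are \emph{frozen}. The \emph{seed} $\cS$ consists of the first $2w$ and the last $2w$ blocks. The \emph{pilot sets} $\mathcal P_0,\dots,\mathcal P_{T-1}$ are independent random sets, each containing every section independently with probability $\rho$. The code also specifies independent uniform offsets $o_l\in\mathbb Z_B$. The nonzero entry of section $l$ is at position $o_l$ if $l$ is frozen, and at $o_l$ plus a data symbol otherwise. The receiver therefore knows the frozen sections. Whatever the data, $\bs$ is uniform and independent of the matrices and of the pilot sets.

The effective rate $R_{\rm eff}$ is $R$ times the fraction of sections that are not frozen. By Hoeffding's inequality,
\begin{equation}\label{eq:rate}
\PP\big[R_{\rm eff}<R(1-4w/\Gamma-2\rho T)\big]\le e^{-2\rho^2L}.
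\end{equation}
All probabilities are over the code, the channel and the randomness of the decoder.

\section{Generalized approximate message-passing algorithm with pilots}\label{sec:gamp}
The decoder uses the two nonlinear functions of GAMP.

\begin{definition}[Denoiser]
For $\br\in\RR^B$, let $[\gin(\br)]_i=e^{r_i}/\sum_je^{r_j}$. This is the posterior mean of a uniform section $\mathbf S$ given $\br=\gamma\mathbf S+\sqrt\gamma\,\mathbf N$, where $\mathbf N\sim\mathcal N(0,\bI_B)$. Its mean-square error (MSE) is
\[
m(\gamma)=\EE\|\gin(\gamma\mathbf S+\sqrt\gamma\,\mathbf N)-\mathbf S\|^2 .
\]
\end{definition}

\begin{definition}[Output function]\label{def:gout}
For $E\in[0,1]$, write $Z=P_E+(Z-P_E)$ with independent centered Gaussian terms of variances $1-E$ and $E$, where $Y$ depends on them only through $Z$. For $E>0$, fix a measurable version of
\[
\gout(p,y,E)=\frac{\EE[Z-P_E\mid P_E=p,Y=y]}{E},\qquad\text{and put}\qquad h(E)=\EE\,\gout(P_E,Y,E)^2 .
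\]
\end{definition}

The first $\lceil\epsilon\ell/4\rceil$ sections of each block are \emph{masked}, where $\epsilon>0$ is a parameter. For $\br\in\RR^{\ell B}$, define ${\rm Est}_c(\br)$ sectionwise. It is $\mathbf 0$ on masked sections. On any other section $l$, it is the known value of that section if $c\in\cS$, and $\gin(\br_l)$ if $c\notin\cS$.

At iteration $t$ the decoder multiplies $\bA_c$ by a vector $\ba_c^t$ and $\bA_c^\intercal$ by a vector $\bb_c^t$. Let $\bPi_c^j$ be the projector onto the orthogonal complement of $\ba_c^0,\dots,\ba_c^j$. Let $\bv_c^0,\bv_c^1,\dots$ be the Gram--Schmidt orthonormalization of $\bb_c^0,\bb_c^1,\dots$. Here and below, a vector in the span of its predecessors produces the zero vector.

\begin{definition}[Onsager term]\label{def:ons}
For $\bx\in\RR^{\ell B}$, omitting the index $c$ on the right,
\[
\mathbf O_c^t(\bx)=\sum_{j=0}^{t-1}\bigg(\ip{\bPi^j\bA^\intercal\bv^j}{\ba^t}
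-\frac{\ip{\bPi^j\bA^\intercal\bv^j}{\bx}\,\ip{\bPi^j\ba^t}{\bx}}{\max\{\epsilon/4,\;1-\|(\bI-\bPi^j)\bx\|^2\}}\bigg)\bv^j .
\]
\end{definition}

Appendix~\ref{app:track} shows that $\mathbf O_c^t(\bbeta_c)$ is exactly the part of $\bA_c\ba_c^t$ created by the earlier products with $\bA_c^\intercal$. It depends on the unknown $\bbeta_c$ only through a few inner products with known vectors, and these can be estimated from the pilots. The mask keeps the denominator away from zero.

\begin{algorithm}[H]
\caption{GAMP with pilots, for a schedule $E_r^t\in[\epsilon,1)$}\label{alg}
\begin{algorithmic}[1]
\State $\hat\bs_c^0\gets{\rm Est}_c(\mathbf 0)$ for all $c$
\For{$t=0,\dots,T-1$ (each line for all $r$ and $c$)}
\State $\ba_c^t\gets\hat\bs_c^t/\sqrt\ell$;\quad $\tilde\bbeta_c\gets\bbeta_c/\rho$ on the sections in $\mathcal P_t$, and $\mathbf 0$ elsewhere
\State $\bq\gets\sum_c\bD_c\big(\bA_c\ba_c^t-\mathbf O_c^t(\tilde\bbeta_c)\big)$
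\State $\omega_r\gets\sum_cJ_{r,c}\ip{\ba_c^t}{\tilde\bbeta_c}$;\quad $Q_r\gets\sum_cJ_{r,c}\|\ba_c^t\|^2$
\State $\theta_r\gets(1-E_r^t)/\max\{\omega_r,\epsilon/2\}$;\quad $\sigma_r\gets(1-E_r^t-\theta_r^2Q_r-\epsilon^2/4)_+^{1/2}$
\State $\bp_r\gets\theta_r\bq_r+\sigma_r\bzeta_r+(\epsilon/2)\bzeta_r'$, with fresh independent $\bzeta_r,\bzeta_r'\sim\mathcal N(0,\bI_n)$
\State $\hat\bz_r\gets\gout(\bp_r,\by_r,E_r^t)$ componentwise;\quad $\bb_c^t\gets\bD_c\hat\bz/\sqrt\ell$
\State $\br_c\gets\bA_c^\intercal\bb_c^t+\nu\big(\sum_rJ_{r,c}\theta_rh(E_r^t)\big)\hat\bs_c^t$
\State $\hat\bs_c^{t+1}\gets{\rm Est}_c(\br_c)$
\EndFor
\State \Return the position of a largest entry in each section of $\hat\bs^T$
\end{algorithmic}
\end{algorithm}

Lines 5--7 give $(\bz_r,\bp_r)$ the covariance for which $\gout$ is designed. The added noise also lets us dispense with any continuity of $\gout$. We count exact real operations, Gaussian samples and evaluations of $\gout$ at unit cost, and we precompute the schedule and the values $h(E_r^t)$. The cost of decoding is then $\mathcal O\big(TMLB+T^2(LB+\Gamma M)\big)$.

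\section{State evolution and potential formulation}\label{sec:se}

\subsection{State evolution of the underlying system}
The function $m$ is continuous and non-increasing on $[0,\infty]$, with $m(0)=1-1/B$ and $m(\infty)=0$. By the I-MMSE relation \cite{GSV05}, $\frac12\int_0^\gamma m$ is the mutual information of the Gaussian channel of one section. In particular,
\begin{equation}\label{eq:aream}
\int_0^\infty m(\gamma)\,d\gamma=2\ln B .
\end{equation}
The function $h$ is the averaged Fisher information of \cite{BDM}; in their notation, $\nu h(E)=\Sigma^{-2}(E)\log_2B$. Versions of the next lemma appear in \cite{BDM,LXH24}. Appendix~\ref{app:h} proves it without smoothness.

\begin{lemma}\label{lem:h}
The function $h$ is continuous and non-increasing on $(0,1]$, and $0\le h(E)\le1/E$. Moreover,
\[
\cI(E):=\frac12\int_0^Eh(v)\,dv=I(Z;Y\mid P_E),\qquad \cI(1)=I(Z;Y).
\]
\end{lemma}

We set $h(0)=\lim_{E\downarrow0}h(E)\in[0,\infty]$, and $h=0$ on $(1,\infty)$. Then $\cI$ is continuous, concave and non-decreasing on $[0,\infty)$, with $\cI(0)=0$.

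\begin{definition}[SE of the underlying system]
The SE operator is the continuous non-decreasing map $\Tun(E)=m(\nu h(E))$ on $[0,1]$. The error floor $\Ef$ is the limit of its iterates from $0$. The basin $\mathcal V_0$ is the set of points whose iterates converge to $\Ef$.
\end{definition}

\subsection{State evolution of the coupled system}
\begin{definition}[Coupled SE with slack]\label{def:se}
For $0\le\epsilon\le1/(2B)$ and $\bx\in[0,1]^\Gamma$, let
\[
E_r(\bx)=\epsilon+(1-\epsilon)\sum_cJ_{r,c}x_c,\qquad
\gamma_c(\bx)=\nu\sum_rJ_{r,c}\,h(E_r(\bx)),\qquad
[\Tco(\bx)]_c=\begin{cases}m(\gamma_c(\bx))+\epsilon,&c\notin\cS,\\ \epsilon,&c\in\cS.\end{cases}
\]
Start from $x_c^0=m(0)+\epsilon$ for $c\notin\cS$ and $x_c^0=\epsilon$ for $c\in\cS$. Put $\bx^{t+1}=\Tco(\bx^t)$, $E_r^t=E_r(\bx^t)$ and $\gamma_c^t=\gamma_c(\bx^t)$.
\end{definition}

The usual coupled SE is the case $\epsilon=0$. Note that $x_c^t\le1-\epsilon$ always. For our decoder, the next theorem takes the place of the assumption in \cite{BDM} that SE is accurate.

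\begin{theorem}[Finite-length state evolution]\label{th:track}
There is an absolute constant $K_0\ge2$ with the following property. Let $0<\epsilon\le1/(2B)$, $0<\rho\le1$, $T\ge1$ and
\[
\Lambda=\max\{B,\Gamma,T,\nu,1/\nu,1/\epsilon,1/\rho\}.
\]
Run Algorithm~\ref{alg} with the schedule of Definition~\ref{def:se}. If $\ell\ge\Lambda^{K_0}$, then for every channel
\[
\PP\Big[\tfrac1\ell\|\hat\bs_c^t-\bs_c\|^2\le x_c^t\ \text{ for all } c\text{ and all }t\le T\Big]\ge1-\exp(-\ell/\Lambda^{K_0}).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:track}.
\end{IEEEproof}

\subsection{Potential formulation}
\begin{definition}[Potential, free energy gap and thresholds]
The potential of the underlying system is
\[
\Fun(E)=\frac{\cI(E)}R+\frac1{2\ln B}\int_0^{\nu h(E)}\big(m(\gamma)-E\big)\,d\gamma-1 .
\]
The free energy gap is $\Delta\Fun=\inf_{E\notin\mathcal V_0}\big(\Fun(E)-\Fun(\Ef)\big)$, with $\inf\emptyset=\infty$. The potential threshold is $R_{\rm pot}=\sup\{R:\Delta\Fun>0\}$. For coupling weights indexed by $w$, and with $\epsilon=0$, the coupled threshold is
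\[
R_{\rm co}=\liminf_{w\to\infty}\liminf_{\Gamma\to\infty}\sup\big\{R:\lim_{t\to\infty}x_c^t\le\Ef\text{ for all }c\big\}.
\]
\end{definition}

By Lemma~\ref{lem:h} and the I-MMSE relation, $\Fun$ is the potential of \cite{BDM} up to an additive constant. It is more convenient to work with a difference of two areas.

\begin{definition}[Area potential]
For $E\in[0,1]$, let
\[
G(E)=\frac1{2\ln B}\int_0^\infty\min\{E,m(\gamma)\}\,d\gamma,\qquad \Psi(E)=\frac{\cI(E)}R-G(E).
\]
\end{definition}

\begin{lemma}\label{lem:dual}
We have $\Fun\le\Psi$, with equality at every fixed point of $\Tun$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:aream}, $\Psi(E)=\cI(E)/R+(2\ln B)^{-1}\int_0^\infty(m(\gamma)-E)_+\,d\gamma-1$, which gives the inequality. If $m(\nu h(E))=E$, then $m(\gamma)-E$ is non-negative for $\gamma<\nu h(E)$ and non-positive for $\gamma>\nu h(E)$. The two integrals then agree.
\end{IEEEproof}

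\section{Threshold saturation}\label{sec:sat}
We show that a profile at which SE stops, or nearly stops, can only rise to a height where $\Psi$ is small. One inequality serves for both the asymptotic and the finite-length result.

\subsection{Properties of the coupled system}
\begin{definition}[Stalled profile]
A profile $\bx\in[0,1]^\Gamma$ is \emph{$\epsilon$-stalled} if $x_c\le[\Tco(\bx)]_c+\epsilon$ for all $c$, where $\Tco$ has slack $\epsilon$.
\end{definition}

\begin{lemma}\label{lem:stall}
Each $x_c^t$ is non-increasing in $t$. If $\epsilon=0$, the limit of $\bx^t$ is $0$-stalled. If $\epsilon>0$ and $T\ge\Gamma/\epsilon$, then $\bx^t$ is $\epsilon$-stalled for some $t<T$.
\end{lemma}
\begin{IEEEproof}
Both $h$ and $m$ are non-increasing, so $\Tco$ preserves the componentwise order. Since $\bx^1\le\bx^0$, the sequence is non-increasing. By continuity its limit is a fixed point. Finally, $\sum_{t<T}\sum_c(x_c^t-x_c^{t+1})\le\Gamma$, so for some $t<T$ the inner sum is at most $\Gamma/T\le\epsilon$.
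\end{IEEEproof}

\subsection{Proof of threshold saturation}
\begin{lemma}[Area inequality]\label{lem:area}
Let $\bx$ be $\epsilon$-stalled, with $x_+=\max_cx_c$. If $e\ge0$ and $e+2\epsilon<x_+$, then
\[
\Psi(x_+)-\Psi(e)\le\frac{\cI(\kappa+3\epsilon)}R .
\]
\end{lemma}
\begin{IEEEproof}
For $c\in\mathbb Z$, let $\bar x_c$ be the largest of $e+2\epsilon$ and the values $x_{c'}$ with $1\le c'\le\min\{c,\Gamma\}$. Define
\[
\bar E_r=\sum_{c\in\mathbb Z}k_{c-r}\bar x_c,\qquad \bar\gamma_c=\nu\sum_{r\in\mathbb Z}k_{c-r}\,h(\bar E_r+\epsilon).
\]
Both $\bar x_c$ and $\bar E_r$ increase from $e+2\epsilon$ to $x_+$. Write $\Delta\bar x_c=\bar x_c-\bar x_{c-1}$, and likewise $\Delta\bar E_r$. Then $\Delta\bar E_r=\sum_ck_{c-r}\Delta\bar x_c\in[0,\kappa]$. Exchanging two non-negative sums gives
\begin{equation}\label{eq:exchange}
\sum_c\bar\gamma_c\,\Delta\bar x_c=\nu\sum_rh(\bar E_r+\epsilon)\,\Delta\bar E_r .
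\end{equation}

We bound the right side from below. For $v\in[\bar E_{r-1},\bar E_r]$ we have $\bar E_r\le v+\kappa$. The right side is therefore at least
\[
\nu\int_{e+2\epsilon}^{x_+}h(v+\kappa+\epsilon)\,dv\ \ge\ 2\nu\big(\cI(x_+)-\cI(e+\kappa+3\epsilon)\big)\ \ge\ 2\nu\big(\cI(x_+)-\cI(e)-\cI(\kappa+3\epsilon)\big),
\]
where the last step uses the concavity of $\cI$.

We bound the left side from above. If $\Delta\bar x_c>0$, then $\bar x_c=x_c>2\epsilon$, so $c\notin\cS$. Every row $r$ with $|r-c|\le w$ then satisfies $w<r\le\Gamma-w$, and hence $E_r(\bx)\le\bar E_r+\epsilon$. It follows that $\gamma_c(\bx)\ge\bar\gamma_c$. Since $\bx$ is stalled, $\bar x_c-2\epsilon\le m(\gamma)$ for all $\gamma\le\bar\gamma_c$. Thus the non-negative function
\[
\gamma\mapsto\min\{\bar x_c-2\epsilon,m(\gamma)\}-\min\{\bar x_{c-1}-2\epsilon,m(\gamma)\}
\]
equals $\Delta\bar x_c$ on $[0,\bar\gamma_c]$. Integrating it gives
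\[
\bar\gamma_c\,\Delta\bar x_c\le2\ln B\,\big(G(\bar x_c-2\epsilon)-G(\bar x_{c-1}-2\epsilon)\big).
\]
These bounds telescope, so the left side of \eqref{eq:exchange} is at most $2\ln B\,(G(x_+)-G(e))$. Dividing both bounds by $2\ln B=2\nu R$ proves the lemma.
\end{IEEEproof}

\begin{theorem}[Threshold saturation]\label{th:sat}
Consider any channel with $I(Z;Y)<\infty$, any $B\ge2$, any $\Gamma>4w$, and any coupling weights such that
\begin{equation}\label{eq:new}
\cI(\kappa)<R\,\Delta\Fun .
\end{equation}
Then every $0$-stalled profile satisfies $x_c\le\Ef$ for all $c$. In particular this holds for the limit of the coupled SE, and $R_{\rm co}\ge R_{\rm pot}$ whenever $\kappa\to0$ as $w\to\infty$.
\end{theorem}
\begin{IEEEproof}
Suppose $x_+=\max_cx_c>\Ef$. The maximum is attained at some $c\notin\cS$, and for such $c$ we have $\sum_rJ_{r,c}=1$. Since $E_r(\bx)\le x_+$ for all $r$, we get $x_+\le\Tun(x_+)$. The iterates of $\Tun$ from $x_+$ are therefore non-decreasing, so $x_+\notin\mathcal V_0$. Lemma~\ref{lem:dual}, and Lemma~\ref{lem:area} with $e=\Ef$, give
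\[
\Delta\Fun\le\Fun(x_+)-\Fun(\Ef)\le\Psi(x_+)-\Psi(\Ef)\le\cI(\kappa)/R .
\]
This contradicts \eqref{eq:new}. The last claims follow from Lemma~\ref{lem:stall} and from $\cI(\kappa)\to0$.
\end{IEEEproof}

\begin{corollary}\label{cor:oper}
Assume \eqref{eq:new} and let $\delta>0$. There are $T$ and $\epsilon>0$ such that, for every fixed $\rho>0$, Algorithm~\ref{alg} reaches an MSE of at most $\Ef+\delta$ in every block, with probability $1-e^{-\Omega(\ell)}$ as $\ell\to\infty$.
\end{corollary}
\begin{IEEEproof}
Choose $T$ so that $\max_cx_c^T\le\Ef+\delta/2$ when $\epsilon=0$. For fixed $T$, the profile $\bx^T$ is continuous in $\epsilon$. Take $\epsilon$ small and apply Theorem~\ref{th:track}.
\end{IEEEproof}

\subsection{Discussion}
The recursion in \cite{BDM} is written for the row profile $(E_r)$, pinned to zero on the first and last $3w$ rows. Theorem~\ref{th:sat} covers this convention too. Given a fixed point, put $x_c=m(\nu\sum_rJ_{r,c}h(E_r))$ for $c\notin\cS$ and $x_c=0$ on $\cS$. The unpinned rows do not meet $\cS$, so $E_r\le\sum_cJ_{r,c}x_c$ for all $r$. Hence $\bx$ is $0$-stalled, and $E_r\le\Ef$ for all $r$.

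Condition \eqref{eq:new} involves $B$ and $\Ef$ only through $\Delta\Fun$. When $h(0)<\infty$ we have $\cI(\kappa)\le\kappa h(0)/2$, so it suffices that
\[
2w+1>\frac{\bar g\,h(0)}{2R\,\Delta\Fun}.
\]
This is the form conjectured in \cite{BDM}, with a constant independent of $B$. For a channel with $q$ inputs, \eqref{eq:q} below shows that $2w+1>4\bar g(q-1)^2/(R\,\Delta\Fun)^2$ suffices. Proposition~\ref{prop:sharp} shows that the exponent $2$ cannot be lowered in a bound that is uniform in $B$.

\section{Large alphabet size analysis and the gap to Shannon's capacity}\label{sec:cap}
Fix a target $C$ with $0<C\le I(Z;Y)$, and put
\[
\eta=\frac{\ln\cosh C}{2C}\in(0,\tfrac12).
\]
We bound the two areas in $\Psi$ separately. The first lemma says that, at a given mutual information, the AWGN channel has the smallest $\cI$. It is a standard use of the entropy power inequality, in the manner of \cite{Ber74}.

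\begin{lemma}\label{lem:epi}
For $E\in[0,1]$,
\[
\cI(E)\ge\tfrac12\ln\big(1+E(e^{2C}-1)\big)\ge C\big(E+2\eta\min\{E,1-E\}\big).
\]
\end{lemma}
\begin{IEEEproof}
Let $0<E<1$. Then $P_E/\sqrt{1-E}=\sqrt{1-E}\,Z+\sqrt E\,N$ is standard Gaussian, with $N\sim\mathcal N(0,1)$ independent of $(Z,Y)$. The entropy power inequality conditioned on $Y$ gives
\[
e^{-2I(P_E;Y)}\ge(1-E)e^{-2I(Z;Y)}+E .
\]
Since $\cI(E)=I(Z;Y)-I(P_E;Y)$ and $I(Z;Y)\ge C$, the first inequality follows. The middle expression is concave, and the last is its piecewise linear interpolation at $0$, $\frac12$ and $1$.
\end{IEEEproof}

The next estimates are of the same type as those in \cite{RV19,RHV21}.

\begin{lemma}\label{lem:m}
If $u\ge1$, then $m(2u\ln B)\le2B^{-(u-1)^2/(4u)}$. If $0\le u\le1$, then $m(2u\ln B)\ge1-2B^{-(1-\sqrt u)^2}$.
\end{lemma}
\begin{IEEEproof}
Let $\gamma=2u\ln B$, and let $p$ be the probability that the largest coordinate of $\sqrt\gamma\,\mathbf S+\mathbf N$ is the correct one. This hard decision has MSE $2(1-p)$, so $m(\gamma)\le2(1-p)$. Also $1-m(\gamma)=\EE\|\gin\|^2\le\EE\max_i[\gin]_i=p$. We use $\Phi(-x)\le\frac12e^{-x^2/2}$ for $x\ge0$.

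For $u\ge1$, take $\tau=(u+1)\sqrt{\ln B/(2u)}$. Then $1-p\le\Phi(\tau-\sqrt\gamma)+B\,\Phi(-\tau)\le B^{-(u-1)^2/(4u)}$.

For $u\le1$, take $\tau=\sqrt{2\ln B}$. When the correct coordinate is at most $\tau$, the likelihood ratio with respect to pure noise is at most $e^{\sqrt\gamma\tau-\gamma/2}$. Under pure noise, a given coordinate is the largest with probability $1/B$. Hence $p\le\Phi(\sqrt\gamma-\tau)+B^{-1}e^{\sqrt\gamma\tau-\gamma/2}\le2B^{-(1-\sqrt u)^2}$.
\end{IEEEproof}

Using Lemma~\ref{lem:m} at $u=1+\delta$ would force $B$ to be exponentially large in $1/\delta$. Lemma~\ref{lem:epi} lets us use it at $u=1\pm\eta$ instead, and $\eta$ does not depend on the gap.

\begin{lemma}\label{lem:psi}
If $0<\delta<1$ and $R\le(1-\delta)C$, then $\Psi(E)\ge\min\{\eta E,\delta/2\}-3B^{-\eta^2/6}$ for all $E\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
We first show that
\begin{equation}\label{eq:G}
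G(E)\le E+\eta\min\{E,1-E\}+3B^{-\eta^2/6}.
\end{equation}
Since $G\le1$, we may assume $\eta^2\ln B\ge6$. Write $G(E)=\int_0^\infty\min\{E,m(2u\ln B)\}\,du$. For $u\ge1+\eta$ we have $(u-1)/(4u)\ge\eta/6$. Lemma~\ref{lem:m} therefore gives
\[
G(E)\le(1+\eta)E+\int_{1+\eta}^\infty2B^{-\eta(u-1)/6}\,du\le(1+\eta)E+B^{-\eta^2/6}.
\]
By \eqref{eq:aream}, Lemma~\ref{lem:m} and $1-\sqrt{1-\eta}\ge\eta/2$, we also have
\[
1-G(E)=\int_0^\infty\big(m(2u\ln B)-E\big)_+\,du\ge(1-\eta)\big(1-E-2B^{-\eta^2/4}\big).
\]
These two bounds prove \eqref{eq:G}. Now $C/R\ge1+\delta$, so Lemma~\ref{lem:epi} yields
\[
\Psi(E)\ge\delta E+\eta\min\{E,1-E\}-3B^{-\eta^2/6}.
\]
The claim follows by treating $E\le\frac12$ and $E\ge\frac12$ separately.
\end{IEEEproof}

\begin{theorem}[Finite-length coding theorem]\label{th:cap}
Let $0<\delta\le\frac14$, and suppose that
\[
\frac C2\le R\le(1-\delta)C,\qquad B\ge\Big(\frac9{\eta\delta}\Big)^{6/\eta^2},\qquad \cI(4\kappa)\le\frac{\eta\delta C}4,\qquad\Gamma\ge\frac{4w}\delta .
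\]
Put $\epsilon=\min\{\kappa,1/(2B)\}$, $T=\lceil\Gamma/\epsilon\rceil$ and $\rho=\delta/(2T)$. Let $\Lambda$ and $K_0$ be as in Theorem~\ref{th:track}, and let $\ell\ge\Lambda^{K_0}$. Then, with probability at least $1-2\exp(-\ell/\Lambda^{K_0})$, we have $R_{\rm eff}\ge(1-2\delta)R$ and Algorithm~\ref{alg} decodes all but at most $2\delta L$ sections correctly.
\end{theorem}
\begin{IEEEproof}
The rate bound is \eqref{eq:rate}. By Lemma~\ref{lem:stall}, some $\bx^t$ with $t<T$ is $\epsilon$-stalled. Suppose that its maximum $x_+$ exceeds $\delta$. Since $2\epsilon\le1/B\le\delta$, Lemma~\ref{lem:area} applies with $e=0$ and gives $\Psi(x_+)\le\cI(4\kappa)/R\le\eta\delta/2$. Lemma~\ref{lem:psi} gives $\Psi(x_+)\ge\eta\delta-\eta\delta/3$, a contradiction. Hence $x_c^T\le x_c^t\le\delta$ for all $c$.

By Theorem~\ref{th:track}, $\|\hat\bs^T-\bs\|^2\le\delta L$ except with probability $\exp(-\ell/\Lambda^{K_0})$. In a wrongly decoded section, some entry is at least as large as the entry $v\ge0$ at the correct position. The squared error of that section is at least $(1-v)^2+v^2\ge\frac12$.
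\end{IEEEproof}

The condition on $\kappa$ can always be met. Every rate below $I(Z;Y)$ is therefore achievable with arbitrarily small section error rate, on every channel under consideration. If $\cI$ obeys a power bound, all parameters are polynomial in $1/\delta$. We remove the remaining section errors with an outer code, as in \cite{JB12}.

\begin{corollary}[Polynomial gap to capacity]\label{cor:poly}
For all $C,K,\alpha>0$ there is $\mu<\infty$ such that the following holds for every sufficiently large $M$. There is an ensemble of coupled SS codes with an outer Reed--Solomon code that carries at least $M(C-M^{-1/\mu})$ nats in at most $M$ channel uses. On every channel known to the receiver that satisfies
\[
I(Z;Y)\ge C\qquad\text{and}\qquad\cI(E)\le KE^\alpha\quad(0\le E\le1),
\]
it is decoded in $\mathcal O(M^3)$ operations with block error probability at most $e^{-\sqrt M}$.
\end{corollary}
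\begin{IEEEproof}
Constants in this proof depend only on $C,K,\alpha$. Given a small $\delta$, use uniform coupling with the least $w$ such that $4\kappa\le1$ and $K(4\kappa)^\alpha\le\eta\delta C/4$. Take the least $\Gamma$ and the least power of two $B$ allowed by Theorem~\ref{th:cap}. For $R\in[C/2,C]$ we then have $\Lambda\le\delta^{-K_1}$ for a constant $K_1$. Enlarge $K_0$ if necessary, so that Algorithm~\ref{alg} costs at most $\Lambda^{K_0}M^2$. Choose
\[
\delta=M^{-1/\mu_0},\qquad\mu_0=4K_1(K_0+2),\qquad n=\lfloor M/\Gamma\rfloor,\qquad\ell=\lfloor(1-\delta)Cn/\ln B\rfloor .
\]
For large $M$, the rate $R=\ell\ln B/n$ lies in $[(1-2\delta)C,(1-\delta)C]$, and $\Lambda^{K_0+2}\le M^{1/4}$. Also $\ell=n/\nu\ge M/(2\Lambda^2)$, so $\ell/\Lambda^{K_0}\ge M^{3/4}/2$. The conclusion of Theorem~\ref{th:cap} therefore fails with probability at most $e^{-\sqrt M}$.

Let $j=\lceil\log_BL\rceil$. It is bounded, because $B\ge M^{1/\mu_0}$. Group unfrozen sections into $\lfloor(1-2\delta)L/j\rfloor$ symbols of the field with $B^j$ elements, and declare an error if there are too few such sections. A Reed--Solomon code with $2\lfloor2\delta L\rfloor$ check symbols corrects any $2\delta L$ section errors, in $\mathcal O(M^2)$ field operations. The message carries at least $((1-2\delta-4j\delta)L-j)\ln B=CM(1-\mathcal O(\delta))$ nats. Any $\mu>\mu_0$ will do.
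\end{IEEEproof}

We now check the power bound for the standard channels.

\subsection{AWGN channel}
Here $\pi$ is the identity, and the ensemble has average power one. We have $h(E)=(E+{\rm snr}^{-1})^{-1}$ and $\cI(E)=\frac12\ln(1+E\,{\rm snr})\le E\,{\rm snr}/2$. Corollary~\ref{cor:poly} applies with $\alpha=1$ and $C=\frac12\ln(1+{\rm snr})$.

\subsection{Channels with a finite input alphabet}
Let $W$ have $q$ inputs and an arbitrary output alphabet. As in \cite{BDM}, take $\pi$ constant on $q$ intervals, with endpoints $t_1,\dots,t_{q-1}$ chosen so that $\pi(Z)$ is capacity-achieving. We claim that
\begin{equation}\label{eq:q}
\cI(E)\le2(q-1)\sqrt E .
\end{equation}
For $E>\frac12$ this follows from $\cI\le\ln q$. For $E\le\frac12$, the density of $P_E$ is at most $\pi^{-1/2}$. The binary entropy satisfies $H_2(p)\le2\ln2\sqrt{p(1-p)}$, so $H_2(\Phi(u))\le\sqrt2\ln2\,e^{-u^2/4}$. Therefore
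\[
\cI(E)\le\sum_{i<q}H\big(\mathbf 1\{Z>t_i\}\mid P_E\big)\le(q-1)\sqrt{\frac E\pi}\int_{\RR}H_2(\Phi(u))\,du\le2\sqrt2\ln2\,(q-1)\sqrt E,
\]
which proves \eqref{eq:q}. Corollary~\ref{cor:poly} thus gives a polynomial gap to the Shannon capacity of every such channel, including the binary symmetric, erasure and Z channels. With the sign map, a single ensemble serves all binary-input symmetric channels of capacity at least $C$.

\subsection{Binary erasure channel}
This example shows that the quadratic window obtained from \eqref{eq:q} has the right order.

\begin{proposition}\label{prop:sharp}
Consider a binary erasure channel of capacity $C>0$, with the sign map, uniform coupling and slack $\epsilon=0$. There is $c_0>0$ such that every large $w$ admits a rate $R$ with the following property. For all large $B$ and all $\Gamma>8w$, we have $\Ef=0$ and $\Delta\Fun\ge c_0w^{-1/2}$, and yet $x_c^t\ge\frac12$ for all $t$ and all $c\notin\cS$.
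\end{proposition}
\begin{IEEEproof}
Definition~\ref{def:gout} gives $h(E)=\frac{C}{E\ln2}\,\EE\,\psi(P_E/\sqrt E)$, where $\psi=(\Phi')^2/(\Phi(1-\Phi))$ is integrable. Hence $h(E)\sim c_1E^{-1/2}$ as $E\to0$, for some $c_1>0$. In particular $\Ef=0$. Let $R_w=\frac\kappa2\sum_{j=1}^{2w+1}h(j\kappa)$. By monotonicity,
\[
C-R_w\ge\cI(\kappa)-\tfrac12\kappa h(\kappa)\sim\tfrac12c_1\sqrt\kappa .
\]
For large $w$, the rate $R=C-c_1\sqrt\kappa/4$ therefore exceeds $R_w$. Put $\delta=1-R/C$.

Choose $v\in(\frac12,1)$ such that $u=\frac\kappa{2R}\sum_jh(vj\kappa)<1$. Suppose that $x_c\ge v$ for all $c\notin\cS$. Each such $c$ has $2w$ consecutive neighbors outside $\cS$ on one side. The rows that meet $c$, suitably ordered, thus satisfy $E_r(\bx)\ge vj\kappa$ for $j=1,\dots,2w+1$. Hence $\gamma_c(\bx)\le2u\ln B$, and Lemma~\ref{lem:m} gives $m(\gamma_c(\bx))\ge v$ for large $B$. By induction, $x_c^t\ge v$ for all $t$.

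It remains to bound $\Delta\Fun$. By Lemma~\ref{lem:m}, together with $B\ge2$, $R\le C$ and the growth of $h$, we have $\Tun(E)<E$ on an interval $(0,E_0)$ that does not depend on $B$ or $w$. The iterates from any $E\notin\mathcal V_0$ therefore converge monotonically to a fixed point $E'\ge E_0$. Differentiation gives $\Fun'(E)=(\Tun(E)-E)h'(E)/(2R)$, so $\Fun$ does not increase on the way from $E$ to $E'$. By Lemmas~\ref{lem:dual} and~\ref{lem:psi},
\[
\Fun(E)-\Fun(0)\ge\Psi(E')\ge\min\{\eta E_0,\delta/2\}-3B^{-\eta^2/6}\ge\delta/4
\]
for large $w$ and then large $B$. Since $\delta$ is of order $w^{-1/2}$, the proof is complete.
\end{IEEEproof}

\section{Conclusion and open challenges}\label{sec:end}
Threshold saturation for SS codes holds on every memoryless channel with finite mutual information, down to the exact error floor and at an explicit finite window. With a measured Onsager term, coupled SS codes reach the capacity of the AWGN channel and of all finite-input channels at polynomial length and complexity.

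Several questions remain. The exponent $\mu$ produced by our proof is large and depends on $C$, and the best exponent is unknown. We do not know whether unmodified GAMP also has a polynomial gap. For finite-input channels we have not decided whether a window $K(B)/\Delta\Fun$ suffices at each fixed $B$; Proposition~\ref{prop:sharp} shows only that such a $K(B)$ must be unbounded. Finally, our analysis uses Gaussian matrices and exact arithmetic. It does not cover Hadamard-based operators or rounding errors.

\appendices

\section{The output function and the conditional mutual information}\label{app:h}
We prove Lemma~\ref{lem:h}. Realize $P_E$ as the value at time $1-E$ of a Brownian motion whose value at time $1$ is $Z$, and generate $Y$ from $Z$ alone. Write $g_E=\gout(P_E,Y,E)$. Jensen's inequality gives $h(E)\le1/E$.

Let $E<E'$. The Markov property and the formula for the mean of a Brownian bridge give
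\[
g_E=\EE\Big[\frac{Z-P_E}E\,\Big|\,P_E,P_{E'},Y\Big],\qquad
\EE\Big[\frac{Z-P_E}E\,\Big|\,P_{E'},Z,Y\Big]=\frac{Z-P_{E'}}{E'} .
\]
Hence $g_{E'}=\EE[g_E\mid P_{E'},Y]$, and so $h(E')\le h(E)$.

Observing $P_E$ is equivalent to observing $\sqrt\lambda Z+N$, where $\lambda=1/E-1$ and $N\sim\mathcal N(0,1)$ is independent of $(Z,Y)$. By orthogonality, the minimum mean-square errors satisfy
\[
{\rm mmse}(Z\mid P_E)-{\rm mmse}(Z\mid P_E,Y)=E^2h(E).
\]
For any input of finite variance, the minimum mean-square error in this Gaussian channel is continuous in $\lambda\ge0$, and the mutual information is half its integral over $[0,\lambda]$ \cite{GSV05,GWSV11}. Apply this to the law of $Z$ and to its law given $Y=y$. The conditional errors are dominated by ${\rm Var}(Z\mid Y=y)$, so $h$ is continuous. Since $d\lambda=-dE/E^2$,
\[
I(P_E;Y)=I(P_E;Z)-I(P_E;Z\mid Y)=\frac12\int_E^1h(v)\,dv .
\]
As $E\to0$, the left side tends to $I(Z;Y)$, by data processing and the lower semicontinuity of mutual information. Subtracting gives $I(Z;Y\mid P_E)=I(Z;Y)-I(P_E;Y)=\frac12\int_0^Eh$. \hfill\IEEEQED

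\section{Finite-length analysis of the decoder}\label{app:track}
We prove Theorem~\ref{th:track}. The Hoeffding, Bernstein, covering number and Gaussian norm bounds used below can be found in \cite{Ver18}.

\subsection{An exact Gaussian representation}
Represent the channel as $y_i=\varphi(z_i,N_i)$, with $\varphi$ measurable and independent uniform noise variables $N_i$. Fix a block $c$ and omit it from the notation. Let $\bu^{-1}=\bbeta,\bu^0,\bu^1,\dots$ be the Gram--Schmidt orthonormalization of $\bbeta,\ba^0,\ba^1,\dots$. Let $\bU^t$ project onto the orthogonal complement of $\bu^{-1},\dots,\bu^t$. Let $\bV^t$ project onto that of $\bv^0,\dots,\bv^t$, with $\bV^{-2}=\bV^{-1}=\bI$.

\begin{lemma}\label{lem:gauss}
On an enlarged probability space there are standard Gaussian vectors $\bxi_c^j\in\RR^M$ for $-1\le j<T$, and $\bchi_c^j\in\RR^{\ell B}$ for $0\le j<T$, with the following properties.
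\begin{enumerate}
\item These vectors, the message, the channel noise, the pilot sets and all the vectors $\bzeta_r,\bzeta_r'$ are mutually independent. Each $\bzeta_r'$ is independent of everything generated before it, which includes the $\bxi_c^t$ of the same iteration.
\item In each block, $\bA\bbeta=\bxi^{-1}$ and
\begin{align}
\bA\ba^t-\mathbf O^t(\bbeta)&=\sum_{j=-1}^t\ip{\bu^j}{\ba^t}\,\bV^{j-1}\bxi^j,\label{eq:right}\\
\bA^\intercal\bb^t&=\sum_{j=-1}^t\ip{\bV^{j-1}\bxi^j}{\bb^t}\,\bu^j+\sum_{j=0}^t\ip{\bv^j}{\bb^t}\,\bU^j\bchi^j.\label{eq:left}
\end{align}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Removing the directions $\bu^{-1},\bu^0,\bv^0,\bu^1,\bv^1,\dots$ one at a time gives, for $t'\in\{t-1,t\}$,
\begin{equation}\label{eq:peel}
\bA=\sum_{j=-1}^t(\bV^{j-1}\bA\bu^j)(\bu^j)^\intercal+\sum_{j=0}^{t'}\bv^j(\bU^j\bA^\intercal\bv^j)^\intercal+\bV^{t'}\bA\bU^t .
\end{equation}
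Start a history with $\bs$ and the channel noise. Add to it, in order of use, the vectors $\bV^{j-1}\bA\bu^j$ and $\bU^j\bA^\intercal\bv^j$ of all blocks, the pilot sets and the noise of the decoder. The last term of \eqref{eq:peel} contributes nothing to $\bA\ba^t$ when $t'=t-1$, and nothing to $\bA^\intercal\bb^t$ or $\bA^\intercal\bv^t$ when $t'=t$. Each new direction is thus a function of the history.

We claim that, given the history, the current remainders $\bV\bA\bU$ of the blocks are independent, and each is distributed as a standard Gaussian matrix multiplied by the same two projectors. This holds initially. If $\bu$ is a unit vector in the range of $\bU$ determined by the history, then $\bV\bA\bu$ and $\bV\bA(\bU-\bu\bu^\intercal)$ are conditionally independent, and the first has law $\mathcal N(0,\bV)$. The same argument applies on the left. This proves the claim by induction.

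When $\bu^j\ne0$, put $\bxi^j=\bV^{j-1}\bA\bu^j+(\bI-\bV^{j-1})\bxi'$ with a fresh standard Gaussian vector $\bxi'$. When $\bu^j=0$, put $\bxi^j=\bxi'$. Define $\bchi^j$ from $\bU^j\bA^\intercal\bv^j$ in the same way, and add these vectors to the history as they are created. Each is standard Gaussian given the preceding history, which proves the first assertion. Equation \eqref{eq:left} follows from \eqref{eq:peel} with $t'=t$.

Every $\ba^i$ vanishes on the masked sections. Hence $1-\|(\bI-\bPi^j)\bbeta\|^2=\|\bPi^j\bbeta\|^2\ge\epsilon/4$. Moreover,
\[
\bU^j=\bPi^j-\frac{\bPi^j\bbeta\,\bbeta^\intercal\bPi^j}{\|\bPi^j\bbeta\|^2}.
\]
Definition~\ref{def:ons} therefore gives $\mathbf O^t(\bbeta)=\sum_{j<t}\ip{\bU^j\bA^\intercal\bv^j}{\ba^t}\bv^j$. Now \eqref{eq:right} follows from \eqref{eq:peel} with $t'=t-1$.
\end{IEEEproof}

The next lemma replaces the usual Lipschitz condition on $\gout$.

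\begin{lemma}\label{lem:dither}
Let $\mathsf X$ be a random element, and let $\mathbf f$ and $\mathbf f_0$ be random vectors in $\RR^n$. Let $\bzeta'\sim\mathcal N(0,\bI_n)$ be independent of $(\mathsf X,\mathbf f,\mathbf f_0)$. For every measurable set $\mathcal B$ and all $\sigma,D>0$,
\[
\PP\big[\|\mathbf f-\mathbf f_0\|\le D,\ (\mathsf X,\mathbf f+\sigma\bzeta')\in\mathcal B\big]\le e^{D^2/(2\sigma^2)}\,\PP\big[(\mathsf X,\mathbf f_0+\sigma\bzeta')\in\mathcal B\big]^{1/2}.
\]
\end{lemma}
\begin{IEEEproof}
Condition on $(\mathsf X,\mathbf f,\mathbf f_0)$. Under $\mathcal N(\mathbf f_0,\sigma^2\bI)$, the likelihood ratio of $\mathcal N(\mathbf f,\sigma^2\bI)$ has second moment $e^{\|\mathbf f-\mathbf f_0\|^2/\sigma^2}$. Apply the Cauchy--Schwarz inequality, and then average using the concavity of the square root.
\end{IEEEproof}

\subsection{A good event}
We use two tolerances $\tau_1\le\tau_2\le1$. They are fixed negative powers of $\Lambda$, chosen at the end. The symbol $\OL(x)$ denotes a scalar or vector of norm at most $\Lambda^Kx$, where $K$ is an absolute constant that does not depend on the choice of tolerances. Since $\Lambda\ge4$, this absorbs numerical factors. Note that $h(E_r^t)\le1/\epsilon$, so $\gamma_c^t=\OL(1)$, and that $\|\ba_c^t\|\le1$.

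Call an event \emph{rare} if its probability is at most $\exp(\Lambda^K-\ell/\Lambda^K)$, where $K$ may now depend on the exponents of $\tau_1$ and $\tau_2$. A union of $\exp(\Lambda^{\mathcal O(1)})$ rare events with a common $K$ is rare.

Let $\mathcal K_c^t$ be the span of $\ba_c^0,\dots,\ba_c^t$ and $\bA_c^\intercal\bv_c^0,\dots,\bA_c^\intercal\bv_c^{t-1}$. Let $\mathcal G$ be the event that the following hold in all blocks and at all iterations.
\begin{itemize}
\item[(a)] The norms of $\bA_c$, $\bxi_c^j$, $\bchi_c^j$ and $\bzeta_r$ are at most $\sqrt M+\sqrt{\ell B}+\sqrt\ell=\OL(\sqrt\ell)$.
\item[(b)] The norms of $(\bI-\bV_c^{j-1})\bxi_c^j$ and $(\bI-\bU_c^j)\bchi_c^j$ are at most $\tau_1\sqrt\ell$.
\item[(c)] At iteration $t$, the projection of $\tilde\bbeta_c-\bbeta_c$ on $\mathcal K_c^t$ has norm at most $\tau_1$.
\end{itemize}
The complement of $\mathcal G$ is rare. For (a) this is the Gaussian norm bound. The squared norms in (b) are conditionally chi-square with at most $T+1$ degrees of freedom, so each bound fails with probability at most $2^{T+1}e^{-\tau_1^2\ell/4}$. For (c), the space $\mathcal K_c^t$ has dimension at most $2T$, and $\mathcal P_t$ is independent of $(\mathcal K_c^t,\bs)$. For a unit vector $\mathbf e$ with sections $\mathbf e_l$,
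\[
\ip{\mathbf e}{\tilde\bbeta_c-\bbeta_c}=\frac1{\sqrt\ell}\sum_{l\text{ in block }c}\ip{\mathbf e_l}{\bs_l}\Big(\frac{\mathbf 1\{l\in\mathcal P_t\}}\rho-1\Big),\qquad\sum_l\ip{\mathbf e_l}{\bs_l}^2\le1 .
\]
By Hoeffding's inequality, this exceeds $x$ in absolute value with probability at most $2e^{-2\rho^2\ell x^2}$. Apply this to an orthonormal basis of $\mathcal K_c^t$, with $x=\tau_1/\sqrt{2T}$.

\subsection{One iteration}
Let $\mathcal H_t$ be the event that $\|\ba_c^t-\bbeta_c\|^2\le x_c^t$ for all $c$, where $\ba_c^t=\hat\bs_c^t/\sqrt\ell$ also for $t=T$. Since $\ell\ge4/\epsilon$, at most $\epsilon\ell/2$ sections of a block are masked, and each has squared error one. Hence $\mathcal H_0$ always holds. We show that $\mathcal G\cap\mathcal H_t\setminus\mathcal H_{t+1}$ is rare. No error estimate from an earlier iteration enters the argument.

\subsubsection*{Step 1: the input of $\gout$}
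Fix $r$, and write $E=E_r^t$ and $\bar x=\sum_cJ_{r,c}x_c^t\le1-\epsilon$. Thus $1-E=(1-\epsilon)(1-\bar x)$. Let $\omega_r^*,\theta_r^*,\sigma_r^*$ be the values that lines 5 and 6 would give with $\bbeta_c$ in place of $\tilde\bbeta_c$. On $\mathcal H_t$ we have $2\omega_r^*-Q_r\ge1-\bar x$. It follows that $\omega_r^*\ge\epsilon/2$, and that $(\omega_r^*)^2\ge Q_r(2\omega_r^*-Q_r)\ge Q_r(1-\bar x)$. Therefore
\[
1-E-(\theta_r^*)^2Q_r\ge1-E-\frac{(1-E)^2}{1-\bar x}=\epsilon(1-E)\ge\frac{\epsilon^2}4 .
\]
So neither truncation in line 6 affects the starred values.

Let $\bX_r$ be the $n\times d$ matrix, with $d=\Gamma(t+2)+1$, whose columns are the $r$th blocks of the vectors $\bxi_c^j$, for all $c$ and $-1\le j\le t$, followed by $\bzeta_r$. Its entries are independent standard Gaussians, independent of the channel noise. Define $\bth^0,\bth^*\in\RR^d$ by
\[
\vartheta^0_{c,j}=\sqrt{J_{r,c}}\,\ip{\bu_c^j}{\bbeta_c},\qquad
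\vartheta^*_{c,j}=\theta_r^*\sqrt{J_{r,c}}\,\ip{\bu_c^j}{\ba_c^t},
\]
with last coordinates $0$ and $\sigma_r^*$ respectively. Since $\ip{\bu_c^j}{\bbeta_c}=\mathbf 1\{j=-1\}$, the vector $\bth^0$ is a deterministic unit vector, and $\bz_r=\bX_r\bth^0$. On $\mathcal H_t$, the random vector $\bth^*$ lies in the deterministic set
\[
\Theta=\big\{\bth\in\RR^d:\ \ip{\bth}{\bth^0}=1-E,\ \ \|\bth\|^2=1-E-\epsilon^2/4\big\}.
\]
Fix a $\tau_1$-net $\Theta'\subseteq\Theta$ with at most $(3/\tau_1)^d$ points.

The vector $\mathbf O_c^t(\bx)$ depends on $\bx$ only through its projection on $\mathcal K_c^t$. On the ball of radius $2$ it is Lipschitz with constant $\mathcal O(T\|\bA_c\|/\epsilon^2)$. On $\mathcal G$, (a) and (c) thus give
\[
\mathbf O_c^t(\tilde\bbeta_c)=\mathbf O_c^t(\bbeta_c)+\OL(\tau_1\sqrt\ell),\qquad\theta_r=\theta_r^*+\OL(\tau_1),\qquad\sigma_r=\sigma_r^*+\OL(\sqrt{\tau_1}).
\]
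Put $\mathbf f=\theta_r\bq_r+\sigma_r\bzeta_r$, so that $\bp_r=\mathbf f+(\epsilon/2)\bzeta_r'$. Combine the last display with \eqref{eq:right}, (a) and (b). On $\mathcal G\cap\mathcal H_t$, there is then $\bth\in\Theta'$ such that
\begin{equation}\label{eq:close}
\|\bth-\bth^*\|\le\tau_1,\qquad\|\mathbf f-\bX_r\bth\|\le D,
\end{equation}
for a deterministic $D=\OL(\sqrt{\tau_1\ell})$.

\subsubsection*{Step 2: the output of $\gout$}
Fix $\bth\in\Theta'$. Consider the ideal input $\bp=\bX_r\bth+(\epsilon/2)\bzeta_r'$, without conditioning on any event. The rows $(X,z,p,y)$ of $(\bX_r,\bz_r,\bp,\by_r)$ are independent and identically distributed. Since ${\rm Var}(p)={\rm Cov}(p,z)=1-E$, the triple $(z,p,y)$ has the law of $(Z,P_E,Y)$.

Let $g=\gout(p,y,E)$. By Definition~\ref{def:gout}, $\EE[g^2]=\EE[(z-p)g]/E=h(E)$ and $\EE[pg]=0$. Gaussian regression on the independent variables $z-p$ and $p$ gives
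\[
\EE[X\mid z,p,y]=(\bth^0-\bth)\frac{z-p}E+\bth\,\frac p{1-E},\qquad\text{and so}\qquad\EE[Xg]=h(E)(\bth^0-\bth).
\]
By Jensen's inequality $\EE e^{\lambda g}\le e^{\lambda^2/(2E)}$ for all $\lambda$, and $E\ge\epsilon$. Thus $g^2$ and the coordinates of $Xg$ have sub-exponential norm $\mathcal O(1/\epsilon)$.

Let $\mathcal B_{\bth}$ be the set of $(\bX_r,\by_r,\bp)$ for which $\hat\bz_r=\gout(\bp,\by_r,E)$ violates one of the inequalities
\begin{equation}\label{eq:moments}
\Big|\tfrac1n\|\hat\bz_r\|^2-h(E)\Big|\le\tau_2,\qquad
\Big\|\tfrac1n\bX_r^\intercal\hat\bz_r-h(E)(\bth^0-\bth)\Big\|_\infty\le\tau_2 .
\end{equation}
For the ideal input, Bernstein's inequality bounds the probability of $\mathcal B_{\bth}$ by $2(d+1)e^{-c_2\epsilon^2\tau_2^2n}$, with $c_2>0$ absolute. Apply Lemma~\ref{lem:dither} with $\mathsf X=(\bX_r,\by_r)$, $\mathbf f_0=\bX_r\bth$ and $\sigma=\epsilon/2$, and sum over $\Theta'$. The probability that some $\bth\in\Theta'$ satisfies $\|\mathbf f-\bX_r\bth\|\le D$ while the \emph{actual} $\hat\bz_r$ violates \eqref{eq:moments} is at most
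\[
(3/\tau_1)^d\sqrt{2(d+1)}\,\exp\big(2D^2/\epsilon^2-c_2\epsilon^2\tau_2^2n/2\big).
\]
This event is rare provided that
\begin{equation}\label{eq:tol}
2D^2/\epsilon^2\le c_2\epsilon^2\tau_2^2n/4 .
\end{equation}
We exclude it for every $r$. Then \eqref{eq:moments} holds in every row block, for the point $\bth$ of \eqref{eq:close}.

\subsubsection*{Step 3: the input of $\gin$}
Fix $c\notin\cS$ and write $\gamma=\gamma_c^t$. Sum \eqref{eq:moments} over the row blocks, with weights $J_{r,c}$ and $\sqrt{J_{r,c}}$ respectively, and use $n=\nu\ell$. This gives
\[
\|\bb_c^t\|^2=\gamma+\OL(\tau_2),\qquad
\ip{\bxi_c^j}{\bb_c^t}=\nu\sum_rJ_{r,c}h(E_r^t)\ip{\bu_c^j}{\bs_c-\theta_r^*\hat\bs_c^t}+\OL(\tau_2\sqrt\ell).
\]
Insert this in \eqref{eq:left}, and remove the projectors using (b). Both $\bs_c$ and $\hat\bs_c^t$ lie in the span of $\bu_c^{-1},\dots,\bu_c^t$. The multiple of $\hat\bs_c^t$ therefore cancels against the second term of line 9, up to $\OL(\tau_1\sqrt\ell)$. We obtain
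\[
\br_c=\gamma\bs_c+\sum_{j=0}^t\ip{\bv_c^j}{\bb_c^t}\bchi_c^j+\OL(\tau_2\sqrt\ell).
\]
The vector of coefficients in this sum has norm $\|\bb_c^t\|=\sqrt\gamma+\OL(\sqrt{\tau_2})$. Fix a $\tau_2$-net of the sphere of radius $\sqrt\gamma$ in $\RR^{t+1}$, with at most $(1+2\sqrt\gamma/\tau_2)^{t+1}$ points. By (a), some point $\phi$ of this net satisfies
\begin{equation}\label{eq:r}
\br_c=\br^\phi+\OL(\sqrt{\tau_2\ell}),\qquad\text{where}\quad\br^\phi=\gamma\bs_c+\sum_{j=0}^t\phi_j\bchi_c^j .
\end{equation}

\subsubsection*{Step 4: the output of $\gin$}
For each fixed $\phi$, the sections of $(\bs_c,\br^\phi)$ are independent copies of $(\mathbf S,\gamma\mathbf S+\sqrt\gamma\,\mathbf N)$. The squared errors of $\gin$ on these sections lie in $[0,2]$ and have mean $m(\gamma)$. Their average exceeds $m(\gamma)+\epsilon/4$ with probability at most $e^{-\epsilon^2\ell/32}$. The union of these events over the net and over $c$ is rare, and we exclude it.

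The Jacobian of $\gin$ is the covariance matrix of a random unit vector, so $\gin$ is $1$-Lipschitz. By \eqref{eq:r}, and counting the masked sections,
\begin{equation}\label{eq:final}
\tfrac1\ell\|\hat\bs_c^{t+1}-\bs_c\|^2\le m(\gamma_c^t)+\frac\epsilon4+\OL(\sqrt{\tau_2})+\frac\epsilon2 .
\end{equation}
In a seed block the error is at most $\epsilon/2$.

\subsection{Choice of the tolerances}
First choose $\tau_2$, a fixed negative power of $\Lambda$, so that the term $\OL(\sqrt{\tau_2})$ in \eqref{eq:final} is at most $\epsilon/4$. Then choose $\tau_1\le\tau_2$, also a fixed negative power of $\Lambda$, so that \eqref{eq:tol} holds. This is possible because $D^2=\OL(\tau_1\ell)$ and $n\ge\ell/\Lambda$. With these choices \eqref{eq:final} gives $\mathcal H_{t+1}$, so $\mathcal G\cap\mathcal H_t\setminus\mathcal H_{t+1}$ is rare.

A union bound over $t<T$ shows that some $\mathcal H_t$ fails with probability at most $\exp(\Lambda^K-\ell/\Lambda^K)$, for an absolute constant $K\ge1$. With $K_0=2K+1$ and $\ell\ge\Lambda^{K_0}$, this is at most $\exp(-\ell/\Lambda^{K_0})$. \hfill\IEEEQED

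\begin{thebibliography}{99}
\bibitem{JB12} A. Joseph and A. R. Barron, ``Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{JB14} A. Joseph and A. R. Barron, ``Fast sparse superposition codes have near exponential error probability for $R<\mathcal C$,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{BC12} A. R. Barron and S. Cho, ``High-rate sparse superposition codes with iteratively optimal estimates,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{BK17} J. Barbier and F. Krzakala, ``Approximate message-passing decoder and capacity achieving sparse superposition codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{RGV17} C. Rush, A. Greig, and R. Venkataramanan, ``Capacity-achieving sparse superposition codes via approximate message passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
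\bibitem{RV19} C. Rush and R. Venkataramanan, ``The error probability of sparse superposition codes with approximate message passing decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{VTB19} R. Venkataramanan, S. Tatikonda, and A. Barron, ``Sparse regression codes,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 15, 2019.
\bibitem{HAU14} S. H. Hassani, K. Alishahi, and R. Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{GX15} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{FZ99} A. J. Felstr\"om and K. S. Zigangirov, ``Time-varying periodic convolutional codes with low-density parity-check matrix,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{KRU11} S. Kudekar, T. Richardson, and R. Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
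\bibitem{YJNP14} A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{KRU15} S. Kudekar, T. Richardson, and R. Urbanke, ``Wave-like solutions of general one-dimensional spatially coupled systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015; arXiv:1208.5273.
\bibitem{BDM} J. Barbier, M. Dia, and N. Macris, ``Universal sparse superposition codes with spatial coupling and GAMP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1707.04203.
\bibitem{Ran11} S. Rangan, ``Generalized approximate message passing for estimation with random linear mixing,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{RHV21} C. Rush, K. Hsieh, and R. Venkataramanan, ``Capacity-achieving spatially coupled sparse superposition codes with AMP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:2002.07844.
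\bibitem{CHV23} P. Pascual Cobo, K. Hsieh, and R. Venkataramanan, ``Bayes-optimal estimation in generalized linear models via spatial coupling,'' arXiv:2309.08404, 2023.
\bibitem{LXH24} Y. Liu, Y. Xu, and T. Hou, ``The error probability of spatially coupled sparse regression codes over memoryless channels,'' arXiv:2409.05745, 2024.
\bibitem{Bol14} E. Bolthausen, ``An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model,'' \emph{Commun. Math. Phys.}, vol. 325, 2014.
\bibitem{BM11} M. Bayati and A. Montanari, ``The dynamics of message passing on dense graphs, with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{BMN20} R. Berthier, A. Montanari, and P.-M. Nguyen, ``State evolution for approximate message passing with non-separable functions,'' \emph{Inf. Inference}, vol. 9, 2020.
\bibitem{LW22} G. Li and Y. Wei, ``A non-asymptotic framework for approximate message passing in spiked models,'' arXiv:2208.03313, 2022.
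\bibitem{CSX26} Y. Chen, Y. Shen, and X. Xu, ``Approximate message passing with random initialization for phase retrieval,'' arXiv:2608.01654, 2026.
\bibitem{GSV05} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Ber74} P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, 1974.
\bibitem{GWSV11} D. Guo, Y. Wu, S. Shamai, and S. Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Ver18} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
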